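\documentclass[a4paper,12pt]{amsart}
\usepackage[margin=28mm]{geometry}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\newcommand{\R}{\mathbb R}
\newcommand{\Pp}{{\bf P}}
\newcommand{\Ee}{{\bf E}}
\newcommand{\Qq}{{\bf Q}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}{Question}[section]
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\begin{document}
\title[Integral tests for jump processes]{Integral tests for local times and ranges of jump processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Under heat kernel estimates on a metric measure space, necessary and sufficient integral tests are proved for the upper and lower classes of the maximal local time and of the range, and for the lower class of the maximal displacement. For symmetric jump processes, the tail of the maximal local time is found up to constant factors. The results cover $\beta$-stable-like processes on $\alpha$-sets.
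\end{abstract}
\maketitle

\section{Introduction and Setting}

A law of the iterated logarithm (LIL) locates the envelope of a random function up to a factor $1+o(1)$. An integral test locates it exactly, by deciding for each curve whether it is crossed infinitely often (i.o.). This paper proves such tests for the local times, ranges and small displacements of a wide class of jump processes.

We start from what is known on the line. If a process $X$ has a local time $l(y,t)$, we write $L^*(t):=\sup_y l(y,t)$.

\begin{proposition}\label{p:BM}
Let $X$ be a standard Brownian motion, and let $f\ge1$ be such that $f(t)$ and $\sqrt t/f(t)$ increase to infinity. Each of the events
\[
\Big\{\sup_{s\le t}|X_s|<\sqrt t/f(t)\Big\},\qquad \{L^*(t)>\sqrt t f(t)\},\qquad \{L^*(t)<\sqrt t/f(t)\}
\]
occurs i.o.\ as $t\to\infty$ with probability $0$ if the corresponding integral
\[
\int^\infty f^2e^{-\pi^2f^2/8}\,\frac{dt}t,\qquad \int^\infty f^3e^{-f^2/2}\,\frac{dt}t,\qquad \int^\infty f^2e^{-2j_0^2f^2}\,\frac{dt}t
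\]
converges, and with probability $1$ otherwise. Here $j_0$ is the first positive zero of the Bessel function $J_0$.
\end{proposition}

These tests are due to Chung \cite{Ch}, Cs\'aki \cite{Cs} and Cs\'aki and F\"oldes \cite{CF}, respectively. They rest on explicit distributions. For stable processes the known results on $L^*$ are of first order.

\begin{proposition}\label{p:st}
Let $X$ be the L\'evy process on $\R$ with exponent $|\xi|^\beta$, $1<\beta<2$, and put $c_\beta:=(\beta-1)^{\beta-1}\sin^\beta(\pi/\beta)$. Then $\log\Pp(L^*(1)>x)\sim-c_\beta x^\beta$ as $x\to\infty$. Moreover, for some $c\in(0,\infty)$, almost surely
\[
\limsup_{t\to\infty}\frac{L^*(t)}{t^{1-1/\beta}(\log\log t)^{1/\beta}}=c_\beta^{-1/\beta},\qquad
\liminf_{t\to\infty}\frac{L^*(t)}{(t/\log\log t)^{1-1/\beta}}=c.
\]
\end{proposition}

The three statements were proved by Lacey \cite{La}, Donsker and Varadhan \cite{DV} and Griffin \cite{Gr}. See \cite{Wee} for other L\'evy processes and \cite{BK,FST} for diffusions on fractals. Kim, Kumagai and Wang \cite{KKW} showed that neither independent increments nor self-similarity is needed. From heat kernel estimates they derived a Chung-type LIL, two LILs for $L^*$ and two for the range, each with an unidentified constant. Cho, Kim and Lee \cite{CKL1,CKL2} obtained LILs for sample paths and occupation times under weaker hypotheses, again with unidentified constants. To our knowledge, no integral test for $L^*$ or for the measure of the range has been found even for symmetric stable processes. This leads to the following.

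\begin{question}
Can the five LILs of \cite{KKW} just mentioned be sharpened to necessary and sufficient tests, as in Proposition $\ref{p:BM}$?
\end{question}

We show that all five can, at infinity and at zero, with no further assumption on the process.

\medskip

Our framework is as follows. Let $(M,d)$ be a connected unbounded metric space whose closed balls are compact, and let $\mu$ be a Radon measure on $M$. Let $X=(X_t,\Pp^x,\mathscr F_t,\theta_t)$ be a Hunt process on $M$ with transition density $p(t,x,y)$ with respect to $\mu$. Put
\[
R(t):=\mu(X([0,t])),\qquad g_\lambda(x,y):=\int_0^\infty e^{-\lambda t}p(t,x,y)\,dt,
\]
and let $\tau_B$ be the exit time from $B$. We fix a starting point $o\in M$. If $X$ is symmetric, $\Lambda(r)$ denotes the principal Dirichlet eigenvalue of the open ball $B(o,r)$. For $\beta$-stable-like processes on $\alpha$-sets our results read as follows.

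\begin{theorem}\label{t:intro}
{\bf[$\beta$-stable-like processes on $\alpha$-sets]}
Let $X$ be associated with a symmetric regular Dirichlet form of pure jump type. Suppose that, for some $\alpha,\beta>0$,
\[
\mu(B(x,r))\asymp r^\alpha,\qquad p(t,x,y)\asymp t^{-\alpha/\beta}\wedge\frac t{d(x,y)^{\alpha+\beta}}.
\]
Let $u$ be a positive non-decreasing function.
\begin{itemize}
\item[(1)] $\Pp^o(\tau_{B(o,u(t))}>t\text{ i.o.\ as }t\to\infty)$ equals $0$ or $1$ according as
\[
\int^\infty\big(1+t\Lambda(u(t))\big)e^{-t\Lambda(u(t))}\,\frac{dt}t
\]
converges or diverges.
\item[(2)] Let $\alpha<\beta$ and $F\in\{L^*,R\}$. Take either $E_t=\{F(t)\le u(t)\}$ or $E_t=\{F(t)>u(t)\}$. In the second case assume that $u(t)/t^\kappa$ is non-decreasing for some $\kappa>0$. Then $\Pp^o(E_t\text{ i.o.\ as }t\to\infty)$ equals $0$ or $1$ according as
\begin{equation}\label{e:test}
\int^\infty\Pp^o(E_t)\log\frac e{\Pp^o(E_t)}\,\frac{dt}t
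\end{equation}
converges or diverges.
\item[(3)] Let $\alpha<\beta$, and put $I_y(t,a):=\sup_{\lambda>0}\{a/g_\lambda(y,y)-\lambda t\}$. For all $t>0$ and $N\ge1$, with $a=t^{1-\alpha/\beta}N^{\alpha/\beta}$,
\[
\Pp^o(L^*(t)>a)\asymp N^{\frac\alpha{\beta-\alpha}-\frac12}\int_Mp(t/N,o,y)\,e^{-I_y(t,a)}\,\mu(dy).
\]
\end{itemize}
Statements $(1)$ and $(2)$ also hold as $t\to0$, with the integrals taken near $0$.
\end{theorem}

For the process of Proposition \ref{p:st}, part (3) sharpens Lacey's theorem to
\begin{equation}\label{e:sttail}
\Pp(L^*(1)>x)\asymp x^{\frac\beta{\beta-1}-\frac\beta2}e^{-c_\beta x^\beta},\qquad x\ge1.
\end{equation}
By part (2), for non-decreasing $f\ge1$,
\begin{equation}\label{e:sttest}
L^*(t)>t^{1-1/\beta}f(t)\ \text{ i.o., a.s.}\iff\int^\infty f^{\frac\beta{\beta-1}+\frac\beta2}e^{-c_\beta f^\beta}\,\frac{dt}t=\infty.
\end{equation}
For the other three events in part (2) we do not evaluate $\Pp^o(E_t)$ up to constants. There the test is expressed through the one-time distribution, as is Talagrand's test for fractional Brownian motion \cite{Ta}. We prove part (2) in a setting that also includes non-symmetric processes and diffusions on fractals.

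The main difficulty is the following. Near the critical curve, $\Pp^o(E_t)$ is of size $e^{-N}$ with $N\approx\log\log t$. One must show that it changes by at most a constant factor when the time changes by $t/N$. Heat kernel estimates give only $e^{-CN}\le\Pp^o(E_t)\le e^{-cN}$, and even a large deviation principle would leave an error $e^{o(N)}$. We therefore compare the two probabilities without estimating either. Inserting or deleting a loop that ends at an inverse local time preserves the law of the path. We show that, outside an event much rarer than $E_t$, this can be done at a positive fraction of all times without destroying the event. The argument is in the spirit of Kesten's pattern argument for self-avoiding walks \cite{Ke}.

\medskip

Section \ref{s2} states the assumptions and their first consequences. Section \ref{s3} proves the test for sample paths. Section \ref{s4} contains the loop argument, the tests for local times and ranges, and the tail estimate. Examples follow in Section \ref{s5}. The preliminary estimates are proved in Appendix \ref{sA}.

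The letters $c,C$ stand for positive constants that may differ at each occurrence, and $f\asymp g$ means $cg\le f\le Cg$.

\section{Heat Kernel Estimates and Some Consequences}\label{s2}

Throughout, $\mu(B(x,r))\asymp V(r)$, and $V,\phi$ are increasing homeomorphisms of $[0,\infty)$ such that, for some $d_1,\dots,d_4>0$ and all $r>0$, $a\ge1$,
\[
ca^{d_1}\le\frac{V(ar)}{V(r)}\le Ca^{d_2},\qquad ca^{d_3}\le\frac{\phi(ar)}{\phi(r)}\le Ca^{d_4}.
\]
We measure distances in units of time by setting
\[
\varrho(x,y):=\phi(d(x,y)),\qquad B_t(x):=B(x,\phi^{-1}(t)).
\]

\begin{assumption}\label{A}
$X$ is conservative, and there is $\vartheta>0$ such that for all $x,y,z\in M$ and $s,t>0$,
\begin{gather}
p(t,x,y)\le\frac C{V(\phi^{-1}(t))},\qquad p(t,x,y)\ge\frac c{V(\phi^{-1}(t))}\ \text{ if }\varrho(x,y)\le t,\label{e:diag}\\
\Pp^x(\tau_{B_t(x)}\le s)\le Cs/t,\label{e:exit}\\
|p(t,x,z)-p(t,y,z)|+|p(t,z,x)-p(t,z,y)|\le C\,\frac{(\varrho(x,y)/t)^\vartheta}{V(\phi^{-1}(t))}.\label{e:hol}
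\end{gather}
\end{assumption}

\begin{assumption}\label{B}
$d_2<d_3$, and $X$ has a jointly continuous local time $l(y,t)$, which is the $\mu$-density of its occupation measure and satisfies $\Ee^xl(y,t)=\int_0^tp(s,x,y)\,ds$.
\end{assumption}

\begin{assumption}\label{J}
$X$ is associated with a symmetric regular Dirichlet form of pure jump type, and
\[
p(t,x,y)\asymp\frac1{V(\phi^{-1}(t))}\wedge tJ(x,y),\qquad J(x,y):=\frac1{V(d(x,y))\varrho(x,y)}.
\]
\end{assumption}

Assumption \ref{J} is the setting of \cite{KKW}. It implies Assumption \ref{A} \cite[Propositions 2.5, 2.9 and (3.4)]{KKW}, and it implies that the jump kernel is comparable to $J$ \cite[Proposition 2.7]{KKW}. If $d_2<d_3$, it also implies Assumption \ref{B} \cite[Propositions 4.3 and 4.8]{KKW}.

For the rest of this section, Assumptions \ref{A} and \ref{B} are in force. Let $\gamma:=(d_1/d_4)\wedge(1-d_2/d_3)$ and
\[
v(t):=\inf_{s>0}V(\phi^{-1}(s))\max\{(t/s)^\gamma,(t/s)^{1-\gamma}\},\qquad w(t):=t/v(t).
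\]
Then $v\asymp V\circ\phi^{-1}$, and both $\psi=v$ and $\psi=w$ satisfy
\begin{equation}\label{e:psi}
a^\gamma\le\psi(at)/\psi(t)\le a^{1-\gamma},\qquad a\ge1.
\end{equation}
In Theorem \ref{t:intro}, $v(t)=t^{\alpha/\beta}$. We may assume $\vartheta<\gamma$.

Put $\sigma_y:=\inf\{t\ge0:X_t=y\}$ and $T_y(a):=\inf\{t:l(y,t)>a\}$. By \eqref{e:diag}, $g_{1/t}(y,y)\asymp w(t)$. We recall from \cite[V.3]{BG} that $X_{T_y(a)}=y$, that $T_y$ is a subordinator under $\Pp^y$, and that
\begin{equation}\label{e:lap}
\Ee^xe^{-\lambda\sigma_y}=\frac{g_\lambda(x,y)}{g_\lambda(y,y)},\qquad \Ee^ye^{-\lambda T_y(a)}=e^{-a/g_\lambda(y,y)}.
\end{equation}
The next two results are proved in Appendix \ref{sA}, by arguments close to those of \cite{BK,KKW}.

\begin{lemma}\label{l:basic}
For all $x,y\in M$, $t,\eps>0$ and $\delta\in(0,1]$,
\begin{itemize}
\item[(1)] $\Pp^x(\sigma_y>t)\le C(\varrho(x,y)/t)^\vartheta$;
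\item[(2)] $\Pp^x(l(x,t)\le\eps w(t))\le C\eps$ and $\Ee^xl(y,t)\le Cw(t)$;
\item[(3)] $\Ee^x\sup_{s\le t}\sup_{z\in B_{\delta t}(x)}|l(z,s)-l(x,s)|\le C\delta^{\vartheta/2}w(t)$.
\end{itemize}
In particular, $\sigma_y$ and $T_y(a)$ are almost surely finite.
\end{lemma}

From now on $(F,\psi)$ denotes either $(R,v)$ or $(L^*,w)$. The set $X([0,t])$ differs from its closure by a countable set, $\mu$ has no atoms, and $l(\cdot,t)$ vanishes off that closure. It follows that $F$ is continuous, $F(0)=0$, and
\begin{equation}\label{e:sub}
F(s)\vee (F(t)\circ\theta_s)\le F(s+t)\le F(s)+F(t)\circ\theta_s,\qquad R(t)L^*(t)\ge t.
\end{equation}
For $t,u>0$ define $N_\pm=N_\pm(t,u)$ by
\[
\psi(t/N_-)=u,\qquad N_+\psi(t/N_+)=u.
\]
By \eqref{e:psi}, changing $t$ and $u$ by bounded factors changes $N_\pm$ by bounded factors. Also, for $a\le1$,
\begin{equation}\label{e:N}
N_+(at,au)=aN_+(t,u),\qquad N_+(at,u)\ge a^{-\gamma}N_+(t,u).
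\end{equation}

\begin{proposition}\label{p:rough}
For all $x\in M$ and $t,u>0$ we have $\Ee^xF(t)\le C\psi(t)$ and
\[
ce^{-CN_-}\le\Pp^x(F(t)\le u)\le Ce^{-cN_-},\qquad ce^{-CN_+}\le\Pp^x(F(t)>u)\le Ce^{-cN_+}.
\]
\end{proposition}

\section{Integral Tests for Sample Paths}\label{s3}

\subsection{A criterion for lower classes}
Let $\Psi(x):=x\log(e/x)$, which increases on $[0,1]$. Given events $E_t$, put
\begin{gather*}
q(t):=\Pp^o(E_t),\qquad \Delta_k:=[2^k,2^{k+1}],\qquad A_k:=\bigcup_{t\in\Delta_k}E_t,\\
a_k:=\Pp^o(A_k),\qquad b_k:=\int_{\Delta_k}\Psi(q(t))\,\frac{dt}t.
\end{gather*}
In all our cases $\{(t,\omega):\omega\in E_t\}$ is progressively measurable, so its d\'ebuts are stopping times. We treat $t\to\infty$ and $t\to0$ together, letting $k\to\infty$ or $k\to-\infty$ accordingly.

\begin{lemma}\label{l:BC}
Suppose that there are numbers $\Sigma_k$ and a fixed $m\ge0$ such that, for all indices $j<k$ of large modulus,
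\begin{gather}
a_k\le\Sigma_k\le C(b_{k-1}+b_k+b_{k+1}),\label{B1}\\
b_k\le C(a_{k-m}+\dots+a_k),\label{B2}\\
\Pp^o(A_j\cap A_k)\le Ca_j\Sigma_k+C(a_j+a_k)e^{-c(k-j)}.\label{B3}
\end{gather}
Then $\Pp^o(E_t\text{ i.o.})>0$ if and only if $\sum b_k=\infty$.
\end{lemma}

\begin{proof}
The series $\sum a_k$ and $\sum b_k$ converge together. If they converge, apply the Borel--Cantelli lemma. Otherwise let $s_n$ be the sum of the first $n$ terms $a_k$. Since $b_k\le1$, the sum of $\Pp^o(A_j\cap A_k)$ over the same indices is $O(s_n^2+s_n)$. The Kochen--Stone inequality \cite{KS}, namely $\Pp^o(\limsup A_k)\ge\limsup_n s_n^2/\sum_{j,k}\Pp^o(A_j\cap A_k)$, finishes the proof.
\end{proof}

Note that \eqref{B3} is trivial when $k-j$ is bounded. The discretization in the next proof goes back to Erd\H{o}s \cite{Er}.

\begin{proposition}\label{p:lower}
Let either $H(t,u)=\{\tau_{B(o,u)}>t\}$ and $h(u)=\phi(u)$, or $H(t,u)=\{F(t)\le u\}$ and $h(u)=\psi^{-1}(u)$. Suppose that
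\begin{itemize}
\item[(a)] $\Pp^o(H(t,u))\ge ce^{-Ct/h(u)}$ and $\sup_x\Pp^x(H(t,u))\le Ce^{-ct/h(u)}$;
\item[(b)] $\Pp^o(H(t,u))\le C\,\Pp^o(H(t+h(u),u))$;
\item[(c)] for each $s>0$ there is a stopping time $S\ge s$ such that $\Pp^o(S>s')\le C(s/s')^c$ for $s'\ge s$, and $\Pp^{X_S}(H(t,u))\le C\,\Pp^o(H(t,u))$ for all $t,u$.
\end{itemize}
Let $E_t=H(t,u(t))$, where $u$ is positive and non-decreasing. Then $\Pp^o(E_t\text{ i.o.})>0$ if and only if $\sum b_k=\infty$.
\end{proposition}

\begin{proof}
We will use that $H(t,u)\subset\theta_s^{-1}H(t-s,u)$ for $s\le t$. Put $N(t):=t/h(u(t))$. If $N$ is bounded along a sequence $t_n$ tending to the limit, then $q\ge c$ on $[t_n,2t_n]$ by (a). Hence $\sum b_k=\infty$, and $\Pp^o(E_t\text{ i.o.})>0$ by Fatou's lemma. So assume $N(t)\to\infty$, and set
\begin{equation}\label{e:grid}
N_k:=\Big\lfloor\inf_{\Delta_k}N\Big\rfloor,\qquad h_k:=2^k/N_k,\qquad t_i:=2^k+ih_k.
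\end{equation}
By (a), $a_k\ge e^{-CN_k}$. Define
\[
\Sigma_k:=\sum_{i=1}^{N_k}\Pp^o\big(H(t_{i-2},u(t_i))\big)\ge a_k.
\]

\emph{Proof of \eqref{B1}.} If $K$ is a large constant, the terms with $N(t_i)>KN_k$ sum to at most $CN_ke^{-cKN_k}\le a_k/2\le\Sigma_k/2$. For any other term, $h(u(t_i))\ge h_k/K$. A bounded number of applications of (b) shows that such a term is at most $Cx_i$, where $x_i:=\Pp^o(H(t_{i+1},u(t_i)))$. Now $x_i\le Ce^{-cN_k}$, and $x_i\le q$ on $[t_i,t_{i+1}]$. Therefore
\begin{equation}\label{e:xi}
x_i\le C\Psi(x_i)/N_k\le C\int_{t_i}^{t_{i+1}}\Psi(q(t))\,\frac{dt}t,
\end{equation}
and we sum over $i$.

\emph{Proof of \eqref{B2}.} Let $t\in\Delta_k$. If $N(t)>KN_k$ with $K$ large, then $\Psi(q(t))\le a_k$. Otherwise $\Psi(q(t))\le CN_kq(t)$. Thus
\begin{equation}\label{e:bk}
b_k\le a_k+\frac C{h_k}\int_{\Delta_k}q(t)\,dt.
\end{equation}
Let $\sigma:=\inf\{t\in\Delta_k:E_t\text{ occurs}\}$. As $h(u(t))\le2h_k$, the strong Markov property and (a) give $q(t)\le C\,\Ee^o[e^{-c(t-\sigma)/h_k};\sigma\le t]$. Hence $b_k\le Ca_k$.

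\emph{Proof of \eqref{B3}.} Let $k-j$ be large and let $\eps>0$ be a small constant. If $N_k>\eps(k-j)$, we use $A_k\subset H(2^k,u(2^{k+1}))$ and (a) to get
\[
\Pp^o(A_k\mid\mathscr F_{2^{j+1}})\le Ce^{-cN_k}\le Ce^{-c\eps(k-j)}.
\]
If $N_k\le\eps(k-j)$, take $S$ from (c) with $s=2^{j+1}$. On $A_k\cap\{S\le h_k\}$ the path shifted by $S$ lies in one of the events that define $\Sigma_k$. Hence
\begin{equation}\label{e:dec}
\Pp^o(A_j\cap A_k)\le Ca_j\Sigma_k+C(N_k2^{j-k})^c.
\end{equation}
Since $a_k\ge e^{-C\eps(k-j)}$, the last term is at most $Ca_ke^{-c'(k-j)}$ when $\eps$ is small.
\end{proof}

\subsection{A Chung-type test}
Assumption \ref{B} is not needed in this subsection.

\begin{proposition}\label{p:eig}
Suppose either that Assumption $\ref{J}$ holds, or that $X$ is symmetric, $M$ is geodesic and Assumption $\ref{A}$ holds. Then $\Lambda(r)\asymp1/\phi(r)$, and for all $r,t>0$,
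\[
ce^{-t\Lambda(r)}\le\Pp^o(\tau_{B(o,r)}>t)\le\sup_x\Pp^x(\tau_{B(o,r)}>t)\le Ce^{-t\Lambda(r)}.
\]
\end{proposition}

\begin{proof}
Write $B=B(o,r)$, $\Lambda=\Lambda(r)$, $h=\phi(r)$, and let $P^B_t$ and $p^B$ be the killed semigroup and its density. By \eqref{e:exit}, for small $\eta$ we have $c\mu(B)\le\langle P^B_{\eta h}1,1\rangle\le e^{-\eta h\Lambda}\mu(B)$. By \eqref{e:diag}, $P^B_{Kh}1\le1/2$ for large $K$. Thus $\Lambda\asymp1/h$. For $t\ge h$,
\[
P^B_t1(x)\le\|p^B(h,x,\cdot)\|_2\,e^{-(t-h)\Lambda}\mu(B)^{1/2}\le Ce^{-t\Lambda},
\]
and for $t\le h$ the upper bound is trivial.

The operators $P_t^B$ are Hilbert--Schmidt with bounded kernels. So there is $\varphi\ge0$, vanishing off $B$, with $\sup\varphi=1$ and $P^B_t\varphi=e^{-t\Lambda}\varphi$ everywhere. It suffices to show $\varphi(o)\ge c$. Taking $t=h$ and using \eqref{e:diag} gives $\int\varphi\,d\mu\ge cV(r)$.

Under Assumption \ref{J}, choose $\eps$ so that $B':=B(o,\eps r)$ carries at most half of this integral. The function $\varphi$ is excessive for the killed process. By the L\'evy system formula and \eqref{e:exit},
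\[
\varphi(o)\ge\Ee^o\varphi(X_{\tau_{B'}})\ge\frac{c\,\Ee^o\tau_{B'}}{V(r)\phi(r)}\int_{B\setminus B'}\varphi\,d\mu\ge c.
\]

In the geodesic case, $\mu(B\setminus B(o,(1-\eps)r))\le C\eps^c\mu(B)$ by \cite{Bu}. Choose $\eps$ so that $B'':=B(o,(1-\eps)r)$ carries at least half of the integral. Let $s=\eta h$ and $x,y\in B(o,(1-\eps/2)r)$. Splitting at time $s/2$ and using symmetry, \eqref{e:diag} and \eqref{e:exit}, we get
\[
p(s,x,y)-p^B(s,x,y)\le C\eta/V(\phi^{-1}(s)).
\]
For small $\eta$ this gives $p^B(s,x,y)\ge c/V(r)$ whenever also $\varrho(x,y)\le s$. Chaining along geodesics from $o$, we find a constant $n$ such that $p^B(ns,o,y)\ge c/V(r)$ for $y\in B''$. Hence $\varphi(o)\ge P^B_{ns}\varphi(o)\ge c$.
\end{proof}

\begin{theorem}\label{t:chung}
Under the hypotheses of Proposition $\ref{p:eig}$, the test in Theorem $\ref{t:intro}(1)$ holds for every positive non-decreasing $u$, both as $t\to\infty$ and as $t\to0$.
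\end{theorem}

\begin{proof}
Proposition \ref{p:eig} gives conditions (a), (b) and (c) of Proposition \ref{p:lower}, with $S=s$. It also shows that $\Psi(q(t))\asymp(1+t\Lambda(u(t)))e^{-t\Lambda(u(t))}$. It remains to see that a positive probability must equal $1$. At zero this is Blumenthal's law.

At infinity, a positive probability forces $u(t)\to\infty$, and then $\{E_t\text{ i.o.}\}$ is a tail event. By \eqref{e:exit} and \eqref{e:hol}, $\|p(t,x,\cdot)-p(t,y,\cdot)\|_1\to0$ as $t\to\infty$. So bounded space-time harmonic functions are constant, and the tail $\sigma$-field is trivial (compare \cite[Theorem 2.10]{KKW}).
\end{proof}

\section{Integral Tests for Local Times and Ranges}\label{s4}

Assumptions \ref{A} and \ref{B} hold throughout this section. Symmetry is used only in Subsection \ref{ss:tail}.

\subsection{Insertion and deletion of loops}
A \emph{loop at $y$ of size $a$} is a path with the law of $(X_s)_{s\le T_y(a)}$ under $\Pp^y$. It ends where it starts. Let $S$ be a finite stopping time. By the strong Markov property, each of the following operations turns a path of law $\Pp^x$ into a path of law $\Pp^x$:
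\begin{itemize}
\item deleting the piece between the times $S$ and $S+T_{X_S}(a)\circ\theta_S$;
\item inserting at time $S$ a loop at $X_S$ of size $a$, independent of the path given $X_S$.
\end{itemize}
By conditioning, $a$ and $S$ may also depend on random variables independent of $X$.

\begin{proposition}\label{p:ratio}
For all $x\in M$ and $t,u>0$,
\begin{align}
\Pp^x(F(t)\le u)&\le C\,\Pp^x\big(F(t+t/N_-)\le u\big),\label{e:r1}\\
\Pp^x(F(t)>u)&\le C\,\Pp^x\big(F(t-t/N_+)>u\big)\qquad\text{if }N_+\ge2.\label{e:r2}
\end{align}
\end{proposition}

\begin{proof}
Let $E$ be the event on the left and $q:=\Pp^x(E)$. Let $N$ be the relevant one of $N_\pm$, and put
\[
h:=t/N,\qquad W:=w(h),\qquad n:=\lfloor N/2\rfloor.
\]
By Proposition \ref{p:rough} we may assume that $N$ is large, and then $q\ge e^{-C_0n}$ for a constant $C_0$. It suffices to prove the inequalities with a time shift $ch$ in place of $h$, since we can then iterate a bounded number of times. Fix $\eta\in(0,1/2)$ such that $2^n\eta^{n/4}\le e^{-C_0n}/4$ for all $n\ge1$.

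\smallskip
\emph{Step 1: good blocks.} The constants $b,\delta,a,\eps_0,\eps,\delta'$ will be chosen in this order, with $\delta'\le\delta$. Put $r=\phi^{-1}(\delta h)$ and $r'=\phi^{-1}(\delta'h)$. Let $\xi_0,\dots,\xi_{n-1}$ be uniform on $[aW,2aW]$, independent of each other and of $X$. Set $S_0=0$ and
\[
Y_i:=X_{S_i},\qquad S_i':=S_i+\big(T_{Y_i}(\xi_i)\circ\theta_{S_i}\big)\wedge h,\qquad S_{i+1}:=S_i'+h.
\]
Then $S_n\le t$. Call $i\in\{0,\dots,n-1\}$ \emph{good} if the following hold.
\begin{itemize}
\item[(G1)] $\eps_0h\le S_i'-S_i<h$, and $X$ stays in $B(Y_i,r)$ during $[S_i,S_i']$.
\item[(G2)] During $[S_i',S_{i+1}]$ the local time grows by at least $bW$ at every point of $B(Y_i,3r)$. Also $d(Y_i,Y_{i+1})\ge3r$.
\item[(G3)] At every point of $B(Y_i,r')$, the growth of the local time during $[S_i,S_i']$ differs from $\xi_i$ by at most $\eps W$.
\end{itemize}
Under (G1) the piece $[S_i,S_i']$ is a complete loop, so $X_{S_i'}=Y_i$.

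By Lemma \ref{l:basic}(2),(3) and \eqref{e:diag}, we can choose $b$ and then $\delta$ so that a path of duration $h$ from $Y_i$ violates (G2) with probability at most $\eta/4$. By Lemma \ref{l:basic}(2) and \eqref{e:exit}, we can next choose $a$ and then $\eps_0$ so that (G1) fails with probability at most $\eta/4$. The constant $\eps$ is fixed in Step 4 and depends only on $a$, $b$ and $C_0$. Finally, by Lemma \ref{l:basic}(3), choose $\delta'$ so that (G1) holds without (G3) with probability at most $\eta/2$.

These bounds hold conditionally on the past up to $S_i$. So the event $G$ that at least $3n/4$ indices are good satisfies
\[
\Pp^x(G^c)\le2^n\eta^{n/4}\le q/4.
\]
Below, $\iota$ is an independent uniform element of $\{0,\dots,n-1\}$.

\smallskip
\emph{Step 2: the range.} If $i$ is good, the closure of $X([S_i',S_{i+1}])$ contains $B(Y_i,3r)$. Deleting the loop $[S_i,S_i']$ therefore shortens $(X_s)_{s\le t}$ by at least $\eps_0h$ and leaves the closure of its image unchanged. Deleting the loop of size $\xi_\iota$ at $S_\iota$ thus gives
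\[
\Pp^x(R(t-\eps_0h)>u)\ge\Pp^x(E\cap G,\ \iota\text{ good})\ge9q/16
\]
for $E=\{R(t)>u\}$.

For $E=\{R(t)\le u\}$, insert at $S_\iota$ a loop whose size is an independent copy of $\xi_0$. With probability at least $1/2$ it has the properties in (G1). If $\iota$ is good, it then adds nothing to the closure of the image. Hence $\Pp^x(R(t+\eps_0h)\le u)\ge q/4$.

\smallskip
\emph{Step 3: the event $E=\{L^*(t)>u\}$.} On $E\cap G$ choose $y$ with $l(y,t)>u$. By (G2), no two consecutive good indices satisfy $d(y,Y_i)\le r$. So at least $3n/4-(n+1)/2\ge n/8$ good indices have $d(y,Y_i)>r$. Deleting the loop at such an index does not change the local time at $y$. Thus $\Pp^x(L^*(t-\eps_0h)>u)\ge3q/32$.

\smallskip
\emph{Step 4: the event $E=\{L^*(t)\le u\}$.} Here $u=W$. An inserted loop raises the local time, so we need places where there is room for it. Call $i$ \emph{full} if
\[
\sup_{z\in B(Y_i,r')}l(z,t)>(1-\eps)W.
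\]
We claim that, for small $\eps$,
\begin{equation}\label{e:full}
\Pp^x(E,\ \text{at least $n/2$ indices are good and full})\le q/4.
\end{equation}

On $E$, for each $i$ at most $1/b$ good indices $j$ satisfy $d(Y_i,Y_j)<3r$, because each contributes $bW$ to $l(Y_i,t)$. So on the event in \eqref{e:full} there is a set $\mathcal J$ of $m:=\lceil bn/2\rceil$ good and full indices whose points $Y_i$ are at mutual distance at least $3r$.

Fix a set $\mathcal J$ of size $m$. We bound the probability that $E$ holds and $\mathcal J$ has these properties. For $i\in\mathcal J$, drop the truncation at $h$ from the definition of $S_i'$. This changes nothing when all $i\in\mathcal J$ are good. Let $Z$ be the path obtained by deleting the loops $[S_i,S_i']$, $i\in\mathcal J$. Each of them ends at its starting point, whatever its size. By the strong Markov property, the conditional law of $(Z,(Y_i)_{i\in\mathcal J})$ given $(\xi_i)_{i\in\mathcal J}$ does not depend on these sizes. So the two families are independent.

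Let $f_i(s)$ be the supremum over $B(Y_i,r')$ of the local time of $Z$ at time $s$. On our event, take $s$ to be $t$ minus the total duration of the deleted loops. Among these loops, only the $i$th contributes local time to $B(Y_i,r')$. By (G3), fullness and $L^*(t)\le W$,
\begin{equation}\label{e:tube}
f_i(s)\le W\quad\text{and}\quad|f_i(s)+\xi_i-W|\le2\eps W\qquad\text{for all }i\in\mathcal J.
\end{equation}
The time $s$ depends on the deleted loops. However, each $f_i$ is non-decreasing. So, as $s$ varies subject to $\max_if_i(s)\le W$, the vector $(\lfloor f_i(s)/(\eps W)\rfloor)_{i\in\mathcal J}$ takes at most $1+m/\eps$ values. For each value, \eqref{e:tube} confines every $\xi_i$ to an interval of length $5\eps W$. Summing over $\mathcal J$, we bound the left side of \eqref{e:full} by
\[
2^n(1+m/\eps)(5\eps/a)^m.
\]
Since $m\ge bn/2$ and $m\ge2$, this is at most $e^{-C_0n}/4$ for a small $\eps=\eps(a,b,C_0)$. This proves \eqref{e:full}.

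Consequently, with probability at least $q/2$, the event $E$ holds and at least $n/4$ indices are not full. By Lemma \ref{l:basic}(2), \eqref{e:exit} and Proposition \ref{p:rough}, there are constants $a',\eps_1>0$ with the following property. With probability at least $1/2$, a loop at $y$ of size $a'W$ stays in $B(y,r'/2)$, has maximal local time at most $\eps W$, and lasts at least $\eps_1h$. Inserting such a loop at an index that is not full keeps all local times at most $W$. Insertion at $S_\iota$ therefore gives $\Pp^x(L^*(t+\eps_1h)\le u)\ge q/16$.
\end{proof}

\subsection{Upper and lower classes for the maximal local time and the range}

\begin{theorem}\label{t:main}
Suppose that Assumptions $\ref{A}$ and $\ref{B}$ hold, and let $F\in\{L^*,R\}$. Let $u>0$, and let either
\begin{itemize}
\item[(i)] $E_t=\{F(t)\le u(t)\}$, with $u$ non-decreasing, or
\item[(ii)] $E_t=\{F(t)>u(t)\}$, with $u(t)/t^\kappa$ non-decreasing for some $\kappa>0$.
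\end{itemize}
Then $\Pp^o(E_t\text{ i.o.\ as }t\to\infty)$ equals $0$ if \eqref{e:test} converges, and $1$ if it diverges. The same holds as $t\to0$, with the integral taken near $0$.
\end{theorem}

\begin{proof}
\textbf{(Zero-one law)}: At zero we use Blumenthal's law. At infinity, the path is the concatenation of the i.i.d.\ loops $[T_o(n),T_o(n+1)]$, $n\ge0$. A finite permutation of these loops does not change $F(t)$ for large $t$, so the Hewitt--Savage law applies. It thus suffices to show that $\Pp^o(E_t\text{ i.o.})>0$ if and only if $\sum b_k=\infty$.

\smallskip\noindent
(i) \textbf{(Lower classes)}: We check the conditions of Proposition \ref{p:lower}. Condition (a) is Proposition \ref{p:rough}, and (b) is \eqref{e:r1}. For (c) take $S:=s+\sigma_o\circ\theta_s$, so that $X_S=o$. By \eqref{e:exit} and Lemma \ref{l:basic}(1), for $s'\ge2s$,
\begin{equation}\label{e:S}
\Pp^o(S>s')\le\Pp^o\big(\varrho(o,X_s)\ge\sqrt{ss'}\big)+C(s/s')^{\vartheta/2}\le C(s/s')^{\vartheta/2}.
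\end{equation}

\smallskip\noindent
(ii) \textbf{(Upper classes)}: We may assume $\kappa\le1$, so that
\begin{equation}\label{e:slope}
u(s)\le\big(1-\kappa(t-s)/t\big)u(t),\qquad s\le t.
\end{equation}
Put $N(t):=N_+(t,u(t))$. If $N$ is bounded along a sequence $t_n$ tending to the limit, then $q\ge c$ on $[t_n/2,t_n]$, and we conclude as in Proposition \ref{p:lower}. Otherwise define $N_k,h_k,t_i$ by \eqref{e:grid}. Again $a_k\ge e^{-CN_k}$. We apply Lemma \ref{l:BC} with
\[
u_i:=(1-1/N_k)u(t_i),\qquad\Sigma_k:=\sum_{i=0}^{N_k-1}\Pp^o(F(t_{i+1})>u_i)\ge a_k.
\]

\emph{Proof of \eqref{B1}.} For large $K$, the terms with $N(t_i)>KN_k$ sum to at most $a_k/2$. Let $m_0=\lceil2/\kappa\rceil$. By a bounded number of applications of \eqref{e:r2}, any other term is at most $Cx_i$, where
\[
x_i:=\Pp^o(F(t_{i-m_0-1})>u_i)\le Ce^{-cN_k}.
\]
By \eqref{e:slope}, $u(t_{i-m_0})\le u_i$, so $x_i\le q$ on $[t_{i-m_0-1},t_{i-m_0}]$. Now argue as in \eqref{e:xi}, integrating over this interval.

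\emph{Proof of \eqref{B2}.} Inequality \eqref{e:bk} holds as before. Put $s_0=2^{k-m}$. By \eqref{e:N} and Proposition \ref{p:rough}, we can fix $m$ so large that
\[
\Pp^o(F(s_0)>u(t)/2)\le C\exp(-c2^{\gamma m}N(t))\le q(t)/2,\qquad t\in\Delta_k.
\]
Let $\sigma:=\inf\{s\in[s_0,2^{k+1}]:E_s\text{ occurs}\}$. On $E_t\cap\{F(s_0)\le u(t)/2\}$ we have $\sigma\le t$, and continuity of $F$ gives $F(\sigma)\le u(\sigma)\vee(u(t)/2)$. By \eqref{e:sub} and \eqref{e:slope}, on this event
\[
F(t-\sigma)\circ\theta_\sigma>\frac\kappa2\,\frac{t-\sigma}t\,u(t).
\]
The strong Markov property, \eqref{e:N} and Proposition \ref{p:rough} now give
\[
q(t)/2\le C\,\Ee^o[e^{-c(t-\sigma)/h_k};\sigma\le t].
\]
Insert this in \eqref{e:bk}, and use $\Pp^o(\sigma<\infty)\le a_{k-m}+\dots+a_k$.

\emph{Proof of \eqref{B3}.} Let $k-j$ be large, let $\eps$ be small, and put $s=2^{j+1}$. On $A_k$, one of $F(s)$ and $F(2^{k+1})\circ\theta_s$ exceeds $u(2^k)/2$. Hence
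\[
\Pp^o(A_j\cap A_k)\le C\exp(-c2^{\gamma(k-j)}N_k)+Ca_je^{-cN_k}.
\]
The first term is at most $Ca_ke^{-(k-j)}$, so this settles the case $N_k>\eps(k-j)$.

If $N_k\le\eps(k-j)$, take $S$ as in (i) and $s'=\sqrt{sh_k}$. By \eqref{e:S} and Markov's inequality,
\[
\Pp^o(F(S)>\psi(h_k))\le\Pp^o(S>s')+C\psi(s')/\psi(h_k)\le C(N_k2^{j-k})^c.
\]
Since $N(t_i)\ge N_k$, we have $u(t_i)\ge N_k\psi(h_k)$. So on $A_k\cap\{F(S)\le\psi(h_k)\}$ there is $i$ with $F(t_{i+1})\circ\theta_S>u_i$. This gives \eqref{e:dec}, and \eqref{B3} follows as before.
\end{proof}

\subsection{The tail of the maximal local time}\label{ss:tail}
Here Assumption \ref{J} holds, $d_2<d_3$, and $(F,\psi)=(L^*,w)$. Recall that
\[
I_y(t,u)=\sup_{\lambda>0}\{u/g_\lambda(y,y)-\lambda t\}.
\]

\begin{theorem}\label{t:tail}
Let $t,u>0$ be such that $N:=N_+(t,u)\ge1$. Put $h=t/N$, and define $s$ by $w(s)=w(h)/N$. Then, uniformly in $o,t,u$,
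\[
\Pp^o(L^*(t)>u)\asymp\frac{v(h)}{v(s)\sqrt N}\int_Mp(h,o,y)\,e^{-I_y(t,u)}\,\mu(dy).
\]
\end{theorem}

The proof compares $L^*$ with the maximum over a net of mesh $\phi^{-1}(s)$, as in Pickands' treatment of Gaussian maxima \cite{Pi}. We first need sharp hitting estimates.

\begin{lemma}\label{l:hit}
Let $\lambda\asymp1/h$ and $k(x,y):=\Ee^xe^{-\lambda\sigma_y}$. For $x,y,z\in M$ and $a,b>0$,
\begin{itemize}
\item[(1)] $k(x,y)\asymp v(h)p(h,x,y)$;
\item[(2)] $\Pp^x\big(\sup_{B_a(y)}l(\cdot,\sigma_y)\ge bw(a)\big)\le Ce^{-cb}$;
\item[(3)] $1-k(z,y)\asymp w(\varrho(y,z)\wedge h)/w(h)$ for $z\ne y$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Integrating the heat kernel estimates gives $g_\lambda(x,y)\asymp hp(h,x,y)$. Now use \eqref{e:lap}.

(2) If $x\in\overline{B_a(y)}$, then Lemma \ref{l:basic}(1) and the bound $\Ee^xL^*(t)\le Cw(t)$ show that the probability is at most $1/2$ for a large constant $b=b_0$. The same holds for every $x$, as we can wait until the process enters $\overline{B_a(y)}$. Now apply the strong Markov property at the successive times at which the supremum reaches a multiple of $b_0w(a)$.

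(3) Write $g=g_\lambda$, $f=1-k(\cdot,y)$ and $a=\varrho(y,z)$. The upper bound follows from (2), since
\[
g(z,z)f(z)\le g(z,z)-k(z,y)g(y,z)=\Ee^z\int_0^{\sigma_y}e^{-\lambda t}\,l(z,dt)\le Cw(a).
\]
If $a/h$ is bounded below, the lower bound follows from \eqref{e:exit}. So let $a/h$ be small. The identity $g(y,y)=\int_0^ae^{-\lambda t}p(t,y,y)\,dt+e^{-\lambda a}\Ee^yg(X_a,y)$ and \eqref{e:psi} give
\[
\Ee^yf(X_a)\ge cw(a)/w(h)-\lambda a\ge c'w(a)/w(h).
\]
By the upper bound, we can fix $\eps$ so that $B_{\eps a}(y)$ contributes at most half of this expectation. Start the process at $z$ and kill it at $\sigma_y$. For a small constant $\eta$, its density at time $\eta a$ and at $x\notin B_{\eps a}(y)$ is at least
\[
p(\eta a,z,x)-\Pp^z(\sigma_y\le\eta a)\sup_{t\le\eta a}p(t,y,x)\ge(c\eta-C\eta^2)aJ(y,x)\ge c'p(a,y,x).
\]
Here we used \eqref{e:exit} and $d(z,x)\le Cd(y,x)$. Hence $f(z)\ge\Ee^z[f(X_{\eta a});\sigma_y>\eta a]\ge cw(a)/w(h)$.
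\end{proof}

We also use the generalized second Ray--Knight theorem (see \cite{EKMRS} and \cite[Section 8.2]{MR}), applied to $X$ killed at rate $\lambda$. Let $\mathsf G$ be an independent centered Gaussian field with covariance
\[
g_\lambda(z,z')-g_\lambda(z,y)g_\lambda(y,z')/g_\lambda(y,y).
\]
The theorem states that, under the probability measure proportional to $e^{-\lambda T_y(a)}\,d\Pp^y$,
\begin{equation}\label{e:RK}
\big(l(z,T_y(a))+\tfrac12\mathsf G_z^2\big)_{z}\overset{\rm law}=\big(\tfrac12(\mathsf G_z+k(z,y)\sqrt{2a})^2\big)_z.
\end{equation}
Note that $\mathsf G_y=0$. By Lemma \ref{l:hit}(3),
\begin{equation}\label{e:var}
\Ee(\mathsf G_z-\mathsf G_{z'})^2\le g_\lambda(z,z)+g_\lambda(z',z')-2g_\lambda(z,z')\le Cw(\varrho(z,z')\wedge h).
\end{equation}

\begin{proof}[Proof of Theorem $\ref{t:tail}$]
Since $0\le I_y(t,u)\le CN$, both sides are of order one when $N$ is bounded. So let $N$ be large. Put $W=w(h)$, so that $u=NW$ and $W^2/u=w(s)$. With
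\[
\pi(y):=N^{-1/2}v(h)p(h,o,y)e^{-I_y(t,u)},
\]
we must show that $\Pp^o(L^*(t)>u)\asymp v(s)^{-1}\int\pi\,d\mu$.

\smallskip\noindent
(i) \textbf{(One point)}: We use exponential tilting, as in \cite{JP}. Fix $y$. The subordinator $T_y$ has exponent $\Phi(\lambda)=1/g_\lambda(y,y)\asymp1/w(1/\lambda)$. By \eqref{e:psi} it has no drift or killing. Let $\nu$ be its L\'evy measure. In $\Phi(\lambda)\asymp\int(1\wedge\lambda x)\,\nu(dx)$, the region $\lambda x\notin[1/K,K]$ contributes at most
\[
C\Phi(\lambda/K)+C\Phi(K\lambda)/K\le CK^{-\gamma}\Phi(\lambda).
\]
Taking $K$ large, we conclude that
\begin{equation}\label{e:cum}
\int x^je^{-\lambda x}\,\nu(dx)\asymp\lambda^{-j}\Phi(\lambda),\qquad j=1,2,3.
\end{equation}
In particular $\Phi'(\lambda)\asymp v(1/\lambda)$. The supremum defining $I_y(t,u)$ is attained where $\Phi'(\lambda)=t/u=v(h)$, so at some $\lambda\asymp1/h$. We use this $\lambda$ from now on.

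For $a>0$, define $d\Qq:=k(o,y)^{-1}e^{a\Phi(\lambda)-\lambda T_y(a)}\,d\Pp^o$ on $\mathscr F_{T_y(a)}$. The three pieces of the path on
\[
[0,\sigma_y],\qquad[\sigma_y,T_y(a/2)],\qquad[T_y(a/2),T_y(a)]
\]
are independent under $\Qq$. Let $l_0,l_1,l_2$ be their local times. By \eqref{e:RK}, for $i=1,2$,
\begin{equation}\label{e:dom}
\big(\sqrt{l_i(z)}\big)_z\ \text{ is stochastically dominated by }\ \big(k(z,y)\sqrt{a/2}+|\mathsf G_z|\big)_z.
\end{equation}
For any $D\in\mathscr F_{T_y(a)}$ and $t'>0$,
\begin{equation}\label{e:tilt}
\Pp^o(D,\,T_y(a)<t')=k(o,y)e^{\lambda t'-a\Phi(\lambda)}\,\Qq\big[e^{-\lambda(t'-T_y(a))};D,\,T_y(a)<t'\big].
\end{equation}

Let $u/2\le a\le2u$. By \eqref{e:cum}, the duration of each of the last two pieces has $j$th cumulant of order $Nh^j$ under $\Qq$. By the Berry--Esseen theorem, its distribution function is within $CN^{-1/2}$ of a normal one with variance of order $Nh^2$. So it falls in any interval of length $h$ with probability at most $CN^{-1/2}$. If $D$ depends on only one of the three pieces, one of these durations is independent of $D$ and of the remaining durations. Then \eqref{e:tilt} gives
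\begin{equation}\label{e:one}
\Pp^o(D,\,T_y(a)<t')\le C\pi(y)\,e^{\lambda(t'-t)+(u-a)\Phi(\lambda)}\,\Qq(D).
\end{equation}
For $a<u/2$ the same bound holds with an extra factor $\sqrt N$.

Now take $a=u$. Lemma \ref{l:hit}(1), applied to $\lambda$ and $\lambda/2$, gives $\Qq[e^{\lambda\sigma_y/2}]\le C$. So $\Qq(\sigma_y\le Kh)\ge1/2$ for a constant $K$. The variable $T_y(u)-\sigma_y$ has $\Qq$-mean $t$. By the Berry--Esseen theorem it lies in $[t-K'h,t-Kh)$ with probability at least $cN^{-1/2}$, if $K'$ is a large constant and $N$ is large. By \eqref{e:tilt}, there is a constant $c_1>0$ with
\begin{equation}\label{e:low}
\Pp^o(T_y(u)<t)\ge c_1\pi(y).
\end{equation}

\smallskip\noindent
(ii) \textbf{(Upper bound)}: Let $B=B_s(y)$, and let $\sigma$ be the infimum of the times at which $\sup_Bl$ exceeds $u$. Then $X_\sigma\in\overline B$. Put $j=\lfloor l(y,\sigma)/W\rfloor+1\le N+1$. By Lemma \ref{l:basic}, for a large constant $K$ we have $T_y(jW)<\sigma+Kh$ with conditional probability at least $1/2$. Therefore
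\[
\Pp^o\Big(\sup_Bl(\cdot,t)>u\Big)\le2\sum_{1\le j\le N+1}\Pp^o\Big(\sup_Bl(\cdot,T_y(jW))\ge u,\ T_y(jW)<t+Kh\Big).
\]
Fix $j$, and put $a=jW$ and $m=(N-j)\vee0$. The $j$th event forces one of
\[
\sup_Bl_0\ge mW/3,\qquad\sup_Bl_1\ge a/2+mW/3,\qquad\sup_Bl_2\ge a/2+mW/3.
\]
We check that each has $\Qq$-probability at most $Ce^{-cm^2}$.

For the first, let $\sigma'$ be the entrance time of $\overline B$. Since $k(\cdot,y)\ge c$ on $\overline B$, we have $\Ee^oe^{-\lambda\sigma'}\le Ck(o,y)$. Lemma \ref{l:hit}(2), applied at $\sigma'$, gives the bound $Ce^{-cmN}\le Ce^{-cm^2}$.

By \eqref{e:dom}, each of the other two has probability at most that of
\[
\sup_B|\mathsf G|\ge cmW/\sqrt u=cm\sqrt{w(s)}.
\]
The ball $B$ is covered by $C2^n$ balls $B_{2^{-n}s}(z)$. So \eqref{e:var} and Dudley's bound give $\Ee\sup_B|\mathsf G|\le C\sqrt{w(s)}$. Borell's inequality then gives the bound $Ce^{-cm^2}$.

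We have $W\Phi(\lambda)\le C$, and $\sqrt N\le Ce^m$ when $a<u/2$. By \eqref{e:one}, the $j$th term is at most $C\pi(y)e^{Cm-cm^2}$. Hence
\[
\Pp^o\Big(\sup_{B_s(y)}l(\cdot,t)>u\Big)\le C\pi(y).
\]
Cover $M$ by balls of radius $\phi^{-1}(s)/2$ with bounded overlap. In each, pick a point $y$ at which $\pi$ is at most its average over that ball. The balls $B_s(y)$ cover $M$, and summing over them proves the upper bound.

\smallskip\noindent
(iii) \textbf{(Lower bound)}: Let $K$ be a new large constant. Take a bounded set that carries half of $\int\pi\,d\mu$. Choose a point $y$ in it at which $\pi$ is at least half of its supremum over the set, remove $B_{Ks}(y)$, and repeat. This produces a finite set $\mathcal N$ with $\varrho(y,z)\ge Ks$ for distinct $y,z\in\mathcal N$, and
\begin{equation}\label{e:net}
\sum_{y\in\mathcal N}\pi(y)\ge\frac c{v(Ks)}\int\pi\,d\mu.
\end{equation}
The events
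\[
D_y:=\{T_y(u)<t,\ l(z,T_y(u))<u\text{ for all }z\in\mathcal N\setminus\{y\}\},\qquad y\in\mathcal N,
\]
are disjoint and contained in $\{L^*(t)>u\}$.

Fix $y\in\mathcal N$, take $a=u$, and put $f(z)=1-k(z,y)$. If $l(z,T_y(u))\ge u$, then one of the following occurs:
\[
D_{z,0}:=\{l_0(z)>uf(z)/2\},\qquad D_{z,i}:=\{l_i(z)\ge(1-f(z)/2)u/2\},\quad i=1,2.
\]
Put $b=uf(z)/2$. By Lemma \ref{l:hit}(3), $b\ge cNw(\varrho(y,z)\wedge h)$. The strong Markov property gives
\[
\Qq(D_{z,0})\le\frac{k(o,z)k(z,y)}{k(o,y)}\,\Ee^z\big[e^{-\lambda T_z(b)};T_z(b)<\sigma_y\big]\le Ce^{-cN}\frac{k(o,z)k(z,y)}{k(o,y)}.
\]
The last step uses Lemma \ref{l:hit}(2) if $\varrho(y,z)\le h$, and \eqref{e:lap} otherwise. For $i=1,2$, we get from \eqref{e:dom}, \eqref{e:var} and Lemma \ref{l:hit}(3) that
\[
\Qq(D_{z,i})\le\Pp\Big(|\mathsf G_z|\ge\tfrac12f(z)\sqrt{u/2}\Big)\le2\exp\Big(-c\,\frac{w(\varrho(y,z)\wedge h)}{w(s)}\Big).
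\]
By \eqref{e:RK}, $l_i(z)$ has mean $k(z,y)^2u/2$, so also $\Qq(D_{z,i})\le2k(z,y)^2$. For $\varrho(y,z)>h$, the geometric mean of these bounds gives $\Qq(D_{z,i})\le2e^{-cN}k(z,y)$.

By Lemma \ref{l:hit}(1), $k(o,\cdot)$ and $k(\cdot,y)$ vary by bounded factors on each ball $B_s(z)$. Comparing sums with integrals and using $p(2h,o,y)\le Cp(h,o,y)$, we get
\[
\sum_{z\in\mathcal N}\Big(k(z,y)+\frac{k(o,z)k(z,y)}{k(o,y)}\Big)\le C\frac{v(h)}{v(s)}\le CN^{1/\gamma}.
\]
Moreover, $B_{2^{n+1}Ks}(y)$ contains at most $C2^n$ points of $\mathcal N$. Altogether,
\[
\sum_{z\in\mathcal N\setminus\{y\}}\sum_{i=0}^2\Qq(D_{z,i})\le C\sum_{n\ge0}2^ne^{-c(2^nK)^\gamma}+CN^{1/\gamma}e^{-cN}.
\]
This is as small as we wish when $K$ and $N$ are large. By \eqref{e:one} and \eqref{e:low}, we then have $\Pp^o(D_y)\ge c_1\pi(y)/2$. Now sum over $y$ and use \eqref{e:net}.
\end{proof}

\begin{remark}
Let two Dirichlet forms $\mathscr E\le\mathscr E'$ with a common domain satisfy Assumption \ref{J} with the same $\mu$ and $\phi$, and let $d_2<d_3$. Then $g'_\lambda(y,y)\le g_\lambda(y,y)$, so $I'_y\ge I_y$. Theorems \ref{t:main} and \ref{t:tail} thus give a comparison principle: if the maximal local time of $X'$ exceeds a curve $u$ as in Theorem \ref{t:main}(ii) infinitely often, then so does that of $X$.
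\end{remark}

\section{Examples: Jump Processes and Diffusions on Metric Measure Spaces}\label{s5}

Theorem \ref{t:intro} is the case $V(r)=r^\alpha$, $\phi(r)=r^\beta$ of Theorems \ref{t:chung}, \ref{t:main} and \ref{t:tail}. In that case $v(h)/v(s)=N^{\alpha/(\beta-\alpha)}$. The same theorems cover the jump processes of mixed type in \cite{CK} that satisfy Assumption \ref{J}, and the subordinate diffusions of \cite[Example 5.3]{KKW}, for which $\beta$ may exceed $2$. We give three further examples.

\begin{example}
Let $X$ be any strictly $\beta$-stable process on $\R$, with $1<\beta\le2$. Its density is positive and has a bounded derivative, \eqref{e:exit} is the usual maximal inequality, and its local time is jointly continuous \cite{Bo}. So Theorem \ref{t:main} applies, whether or not $X$ is symmetric.

If the exponent is $|\xi|^\beta$ with $\beta<2$, then $g_\lambda(y,y)=\lambda^{1/\beta-1}/(\beta\sin(\pi/\beta))$. Hence $I_y(1,x)=c_\beta x^\beta$, which gives \eqref{e:sttail} and \eqref{e:sttest}. For instance, almost surely the inequality
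\[
L^*(t)>c_\beta^{-1/\beta}t^{1-1/\beta}(\log\log t+a\log\log\log t)^{1/\beta}
\]
holds for arbitrarily large $t$ if $a\le\frac32+\frac1{\beta-1}$, and fails for all large $t$ otherwise.
\end{example}

\begin{example}
Brownian motions on the unbounded Sierpinski gasket and on the unbounded planar Sierpinski carpet, with their geodesic metrics, satisfy Assumptions \ref{A} and \ref{B} \cite{BP,BB}. So Theorems \ref{t:chung} and \ref{t:main} hold for them. By the Nash--Aronson estimates, Theorem \ref{t:chung} also holds for symmetric uniformly elliptic diffusions in divergence form on $\R^d$ with measurable coefficients.
\end{example}

\begin{example}
On $\R^d$, let $X$ have jump kernel $a(x,y)|x-y|^{-d-\beta}$. Here $0<\beta<2$, and $a$ is symmetric, continuous and bounded between positive constants. Let $\Lambda_0$ be the principal eigenvalue of the unit ball when $a\equiv1$. If $f$ is supported in $B(o,r)$ and $r<\eps/2$, then the jumps with an endpoint outside $B(o,\eps)$ contribute at most $C\eps^{-\beta}\|f\|_2^2$ to the energy of $f$. Hence $r^\beta\Lambda(r)\to a(o,o)\Lambda_0$ as $r\to0$. Theorem \ref{t:chung} then gives
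\[
\liminf_{t\to0}\frac{\sup_{s\le t}|X_s-o|}{(t/\log|\log t|)^{1/\beta}}=\big(a(o,o)\Lambda_0\big)^{1/\beta},\qquad\Pp^o\text{-a.s.}
\]
In particular, the constant in \cite[Theorem 3.7]{KKW} must be allowed to depend on the starting point, as it does in \cite{CKL1}.
\end{example}

\appendix
\section{Proofs of the Preliminary Estimates}\label{sA}

We use the following standard fact twice. Let $A$ be a continuous, adapted, non-decreasing functional with $A(0)=0$ and $A(s+t)\le A(s)+A(t)\circ\theta_s$. Applying the strong Markov property when $A$ reaches $a,2a,\dots$, we get
\begin{equation}\label{e:geo}
\sup_x\Pp^x(A(t)\ge a)\le\tfrac12\quad\Longrightarrow\quad\sup_x\Pp^x(A(t)\ge na)\le2^{-n},\quad n\ge1.
\end{equation}

\begin{proof}[Proof of Lemma $\ref{l:basic}$]
(1) Since $\vartheta<\gamma$, integrating \eqref{e:hol} gives
\[
g_{1/t}(y,y)-g_{1/t}(x,y)\le C(\varrho(x,y)/t)^\vartheta w(t).
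\]
Now use \eqref{e:lap} and $\Pp^x(\sigma_y>t)\le2(1-\Ee^xe^{-\sigma_y/t})$.

(2) In the same way, $\Pp^x(T_x(\eps w(t))\ge t)\le2(1-e^{-C\eps})$. The moment bound follows from \eqref{e:diag}.

(3) Let $\varrho(y,z)\le t$, and put $U_s=l(y,s)-l(z,s)$. By \eqref{e:hol},
\[
|\Ee^xU_s|\le b:=C(\varrho(y,z)/t)^\vartheta w(t)\qquad\text{for all }x\in M,\ s\le t.
\]
Hence $\Ee^xU_t^2=2\Ee^x\int_0^t\Ee^{X_s}[U_{t-s}]\,dU_s\le Cbw(t)$. The martingale $\Ee^x[U_t\mid\mathscr F_s]$ is within $b$ of $U_s$, so Doob's inequality gives $\Ee^x\sup_{s\le t}U_s^2\le Cbw(t)$. By \eqref{e:geo},
\[
\Pp^x\Big(\sup_{s\le t}|U_s|\ge Cn(\varrho(y,z)/t)^{\vartheta/2}w(t)\Big)\le2^{-n}.
\]
The ball $B_{\delta t}(x)$ has a net of mesh $\phi^{-1}(2^{-j}\delta t)$ with at most $C2^j$ points. By chaining along these nets and joint continuity, the expectation in (3) is at most
\[
C\sum_{j\ge0}(j+1)(2^{-j}\delta)^{\vartheta/2}w(t)\le C\delta^{\vartheta/2}w(t).\qedhere
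\]
\end{proof}

\begin{proof}[Proof of Proposition $\ref{p:rough}$]
Let $K\ge1$. Outside an event of probability $C/K$, the path stays in $B_{Kh}(x)$ up to time $h$. Then $R(h)\le Cv(Kh)$, and $L^*(h)\le\sup_{B_{2Kh}(x)}l(\cdot,2Kh)$. The latter has mean at most $Cw(Kh)$ by Lemma \ref{l:basic}. So $F(h)/\psi(h)$ is tight, uniformly in $x$ and $h$.

By \eqref{e:geo}, there is a constant $K$ with $\Ee^x\exp(F(h)/(K\psi(h)))\le e$ for all $x,h$. This gives the moment bound. By \eqref{e:sub} and the Markov property it also gives
\[
\Pp^x\big(F(t)\ge2Kn\psi(t/n)\big)\le e^{-n},\qquad n\ge1.
\]
Taking $n=\lfloor N_+(t,u/(2K))\rfloor$ yields $\Pp^x(F(t)>u)\le Ce^{-cN_+}$.

Next let $r=\phi^{-1}(h)$, and let $x_0=x,x_1,\dots,x_n$ satisfy $d(x_i,x_{i+1})\le r/2$. By \eqref{e:diag}, \eqref{e:exit} and tightness, there are constants $c,K$ such that for $z\in B(x_i,r/4)$,
\[
\Pp^z\big(X_h\in B(x_{i+1},r/4),\ \tau_{B(x_i,Kr)}>h,\ L^*(h)\le Kw(h)\big)\ge c.
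\]
So $n$ such steps occur in succession with probability at least $c^n$.

If all $x_i=x$, these steps give $R(nh)\le Cv(h)$. Alternatively, let the $x_i$ be the first points of a chain with steps at most $r/2$ that joins $x$ to a very distant point in the fewest steps. Such a chain exists because $M$ is connected and unbounded. By minimality, $d(x_i,x_j)>r/2$ for $|i-j|\ge2$. By doubling, the balls $B(x_i,2Kr)$ have bounded overlap, so the steps give $L^*(nh)\le Cw(h)$.

In both cases $\Pp^x(F(nh)\le C_1\psi(h))\ge c^n$ for a constant $C_1$. Choosing $h=\psi^{-1}(u/C_1)$ and $n=\lceil t/h\rceil$ yields $\Pp^x(F(t)\le u)\ge ce^{-CN_-}$.

Finally, let $F'$ be the other one of $R$ and $L^*$. By \eqref{e:sub},
\[
\{F(t)\le u\}\subset\{F'(t)>t/(2u)\}.
\]
Since $v(t)w(t)=t$, the number $N_-(t,u)$ for $F$ equals $N_+(t,t/u)$ for $F'$. So the two bounds already proved imply the remaining two.
\end{proof}

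\end{document}
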